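\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem (Informal)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Core}{\textsc{Core}}

\title{Exact Prior-Agnostic Incentive-Compatible Exploration:\\ Slow Drift or Uncertain Arrival Suffices}
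\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that learns from bandit feedback must persuade short-lived agents to follow its recommendations. Ramalingam, Bastani and Roth showed that regret bounds make compliance an approximate Bayes Nash equilibrium, even if the agents' priors differ and are unknown to the platform. To obtain this together with $\tilde O(\sqrt T)$ regret, they need each agent both to be unsure of her position over a window of length $L\gg\sqrt T$ and to believe that mean rewards drift by $\rho\ll1/\sqrt T$ per round.

We show that the equilibrium is exact, and that either condition suffices without the other. A single algorithm, given only the number of actions $K$, has regret $\tilde O(\sqrt{KT})$ against adaptive adversaries and is strictly incentive-compatible for two kinds of agents whose priors make every action explorable. The first believe in slow drift, and may know their exact position, provided it follows a short initial segment. The second have a window $L\gg\sqrt T$, and may believe in drift at a small constant rate. We prove that no algorithm with this regret can serve all agents for whom both conditions fail. For agents who know their position, our drift threshold is optimal in every parameter up to logarithmic factors.
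\end{abstract}

\section{Introduction}
A bandit algorithm learns only about actions that are played, so it must sometimes choose an action that it believes to be inferior. On a recommendation platform this cost falls on users who visit once and are free to ignore the advice. Incentivized exploration \citep{KMP,MSS} asks for algorithms that have low regret and whose recommendations are nevertheless best responses. Most of this literature takes rewards to be stationary and gives the designer access to a prior that all agents share.

\citet{RBR} dispensed with both assumptions. Their agents hold arbitrary private beliefs about a changing reward sequence and about their own position in the queue. They prove that a regret bound, weighted by an agent's belief about her position, limits what she can gain by deviating. The guarantee has three restrictions. The equilibrium is only approximate. For an algorithm with $\tilde O(\sqrt T)$ regret, each agent must be unsure of her position over a window of length $L=\tilde\omega(\sqrt T)$. Finally, she must also believe that the means move by $\rho=\tilde o(1/\sqrt T)$ per round.

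We remove the first restriction. Under the hypotheses of their two main theorems, whenever their error bound is at most half of the explorability gap $\Delta$, the true error is zero. The reason is a one-line inequality. Recommending $a$ is incentive-compatible as soon as the algorithm earns as much as a clairvoyant who is forbidden to play $a$. Each agent therefore has a \emph{margin} $G$, which is positive if every action has a chance of being strictly best. She complies if the algorithm's expected shortfall from the best action, at her arrival time, is at most $G$.

Our main result replaces the other two restrictions by their disjunction. We give one algorithm with adversarial regret $\tilde O(\sqrt{KT})$ that is strictly incentive-compatible for an agent with margin $G$ if, up to logarithmic factors,
\[
\underbrace{\rho\lesssim \frac{G^2}{\sqrt{KT}}\ \text{ and she arrives after round }\frac{K}{G^2}}_{\text{her position may be known exactly}}
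\qquad\text{or}\qquad
\underbrace{L\gtrsim\frac{\sqrt{KT}}{G^4}\ \text{ and }\ \rho\lesssim\frac{G^4}{K}}_{\text{the drift need not decay polynomially in }T}.
\]
The algorithm is not told $T$, $G$, $L$ or $\rho$. We also show that every algorithm with this regret fails for some agent once $\rho\gtrsim G^2/\sqrt{KT}$ and $L\lesssim\sqrt{KT}/G$. So for fixed $K$ and $G$, both $\sqrt T$ thresholds are the right ones, and the first drift bound is also tight in $K$ and $G$. We do not determine the best power of $G$ in the second case.

The two cases need different ideas. For the first, we prove a bound on the regret of exponential weights in each individual round, and we restart at random times so that no round is predictably bad. The second is harder. Tracking a fast drift takes exploration at a constant rate, which would cause linear regret if the rewards turned out to be stationary. We therefore stack short-lived trackers, one per time scale, on top of the slow learner. Each tracker is switched on with a probability that rises with its measured gain over the layers beneath it and falls by a fixed fee per use. The fee keeps the regret small against an adversary. It also keeps the trackers from spoiling the per-round guarantee when the drift is slow.

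\section{Related Work}
We use the model of \citet{RBR}, which is the closest work and, as far as we know, the best previous guarantee in that model. The principle that the gains from exploitation can pay for the losses from exploration goes back to \citet{KMP} and \citet{MSS}, and Lemma~\ref{lem:slack} is a prior-free form of it. In stationary environments, Thompson sampling \citep{SS} and also UCB and the greedy rule \citep{KSG} are incentive-compatible once they have a prior-dependent number of warm-up samples. \citet{LS} combine adversarial outcomes with stationary beliefs known to the designer, for an estimation objective. \citet{CCS} allow outside information and sets of priors, with deterministic rewards that do not change.

Our slow learner is a loss-based form of Exp3.S \citep{ACFS}. Its per-round analysis adapts the last-iterate argument of \citet{SZ} to drifting means. The rule that switches the trackers follows the asymmetric hedging of \citet{EKMW} and \citet{SNL}, which competes with one strategy at almost no cost relative to another. Randomly scheduled tests at many time scales are standard in non-stationary stochastic bandits \citep{AGO,WL,SK}. Our lower bound uses the hidden-change argument of \citet{GM} and \citet{DGS}.

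\citet{QW} and \citet{Zhang} control static and dynamic regret together against an oblivious adversary. \citet{Zhang} obtains the optimal switching regret for every number of switches, by letting the estimated gains of subroutines over Exp3.S pay for a larger learning rate. Our fee plays a similar role. Combined with Lemma~\ref{lem:slack}, that result or the one of \citet{WL} gives better powers of $G$ than our second case when an agent is uniform over the \emph{whole} horizon. However, these are bounds on a total over all $T$ rounds. They give nothing for windows $L=o(T)$ under constant drift, and they do not control single rounds. Adapting to unknown switching is impossible against adaptive adversaries \citep{MZ}. We avoid this obstacle because we need to track only in the stochastic environments that agents believe in.

\section{Background and Notation}
There are $K\ge2$ actions and $T$ rounds. In round $t$ the algorithm recommends $I_t\in[K]$ to a new agent, who sees nothing else. She picks an action, and the algorithm observes that action's coordinate of a reward vector $u_t\in[0,1]^K$. Each agent acts once, and we ask whether universal compliance is an equilibrium. All expectations therefore refer to the process in which recommendations are followed.

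The true rewards come from an \emph{adaptive adversary}: $u_t$ may depend on earlier rounds, but not on the algorithm's random draws in round $t$. The \emph{regret} is $\max_a\E\sum_{t\le T}(u_{t,a}-u_{t,I_t})$. Agents reason in a stochastic model, which need not be correct.

\begin{definition}[Beliefs]
An \emph{instance} is a sequence of independent random reward vectors $u_t$. We denote it by its sequence of means $\mu=(\mu_1,\dots,\mu_T)$, and extend it past $T$ by repeating the law of $u_T$. An agent has a \emph{reward belief} $\mathcal P$, which is a distribution over instances, and a \emph{temporal belief} $\D$, which is a distribution on $[T]$. She regards $\mu\sim\mathcal P$, her position $\tau\sim\D$ and the algorithm's random draws as independent.
\end{definition}

\begin{definition}[Slack and Equilibrium]
An agent's \emph{slack} for actions $a\ne a'$ is
\[
S(a,a'):=\E\big[(\mu_{\tau,a}-\mu_{\tau,a'})\,\one[I_\tau=a]\big].
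\]
Her expected gain from playing $a'$ when told $a$ is $-S(a,a')/\Pr(I_\tau=a)$. The algorithm implements an \emph{incentive-compatible Bayes Nash equilibrium} (IC-BNE) if every agent's slacks are all nonnegative. It implements an \emph{$\epsilon$-equilibrium} if all these gains are at most $\epsilon$.
\end{definition}

If $\D$ is a point mass, nonnegative slack is the usual Bayesian incentive constraint for that round.

\begin{definition}[Weighted and Per-Round Regret]
An algorithm has \emph{$\D$-weighted swap regret} $r$ if $\E\sum_t\D(t)(u_{t,\phi(I_t)}-u_{t,I_t})\le r$ for every instance and every $\phi:[K]\to[K]$. It has \emph{$\D$-weighted external regret} $r$ if this holds for constant $\phi$. Its \emph{per-round regret} on instance $\mu$ is
\[
\reg_t(\mu):=\max_a\mu_{t,a}-\E[\mu_{t,I_t}].
\]
\end{definition}

\citet{RBR} take the maximum over $\phi$ inside the expectation, so their regret hypotheses imply ours. On an instance, $u_t$ is independent of $I_t$, so $u$ may be replaced by $\mu$ in these definitions.

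For a distribution $y$ on $[K]$, let $d_t(y):=\max_a\mu_{t,a}-\ip{y}{\mu_t}\in[0,1]$. We identify an action with its point mass. Let $v_t:=\|\mu_{t+1}-\mu_t\|_\infty$, and let $V_J:=\sum_{t\in J}v_t$ for an interval $J$. The notation $O(\cdot)$ hides only absolute constants.

\section{Regret Gives Exact Incentive-Compatibility}
\subsection{Preliminaries}
No agent will play an action that she is sure is inferior, so some form of explorability is needed. We measure it by one number.

\begin{definition}[Margin]
An agent's \emph{margin} is $G:=\min_a\E\big[(\mu_{\tau,a}-\max_{c\ne a}\mu_{\tau,c})^+\big]$.
\end{definition}

The following are the two assumptions of \citet{RBR}.

\begin{assumption}\label{ass:gap}
For some $\alpha,\Delta>0$ and every action $a$, the event
$\Omega_a:=\{\mu:\min_{c\ne a}\E_{\tau\sim\D}[\mu_{\tau,a}-\mu_{\tau,c}]\ge\Delta\}$
has probability at least $\alpha$ under $\mathcal P$.
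\end{assumption}

\begin{assumption}\label{ass:drift}
Every instance in the support of $\mathcal P$ has \emph{drift at most $\rho$}, meaning that $v_t\le\rho$ for all $t$.
\end{assumption}

Let $\Phi:=\E_{s,t\sim\D}|s-t|$, with $s$ and $t$ independent. Lemma~\ref{lem:margin} shows that these assumptions give $G\ge\alpha(\Delta-\rho\Phi)$, so $G$ can be read as $\alpha\Delta$. Our second guarantee replaces Assumption~\ref{ass:drift} by an average, which allows occasional jumps.

\begin{definition}[Window and Mean Drift]
With $\D(0):=0$, an agent's \emph{window} and \emph{mean drift} are
\[
L:=\Big(\sum_{t=1}^T\big(\D(t)-\D(t-1)\big)^+\Big)^{-1},\qquad \bar\rho:=\E[v_\tau].
\]
\end{definition}

A uniform belief on an interval has window equal to the interval's length. A mixture of beliefs with windows at least $L$ has window at least $L$. Assumption~\ref{ass:drift} implies $\bar\rho\le\rho$.

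\subsection{Main Theorems}
We state the results informally here and formally in Section~\ref{sec:proofs}. The first applies to any algorithm.

\begin{theorem*}[Regret $\Rightarrow$ Exact IC-BNE]
Under Assumptions~\ref{ass:gap} and~\ref{ass:drift}, compliance is an exact best response if the $\D$-weighted external regret is at most $\alpha\Delta-\rho\Phi$, or if the $\D$-weighted swap regret is at most $\alpha(\Delta-\rho\Phi)$.
\end{theorem*}

Weighted regret bounds are useful only when $\D$ is spread out, and the term $\rho\Phi$ then forces the drift to be tiny. The second theorem removes this coupling.

\begin{theorem*}[Slow Drift or Uncertain Arrival $\Rightarrow$ Exact IC-BNE]
One algorithm has regret $\tilde O(\sqrt{KT})$ against adaptive adversaries and gives every agent slack at least
\[
G-\tilde O\Big(\min\Big\{\E\sqrt{K/\tau}+\big(\rho\sqrt{KT}\big)^{1/2},\ \ \big(\sqrt{KT}/L+K\bar\rho\big)^{1/4}\Big\}\Big).
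\]
\end{theorem*}

\subsection{The Algorithm}\label{sec:alg}
For each $j\ge0$, draw $T_j$ uniformly from $\{2^j,\dots,2^{j+1}-1\}$, independently. \emph{Epoch} $j$ consists of rounds $T_j,\dots,T_{j+1}-1$. In it we run a fresh copy of the following procedure $\Core(N)$ with $N=N_j:=2^{j+2}$, and we abandon the copy when the epoch ends.

If $N<K$, the procedure recommends uniformly random actions. Every bound that we prove for $\Core(N)$ is then trivial, because $N\le\sqrt{KN}$. So assume $N\ge K$, and set
\[
\Lambda=\ln(2KN),\quad \eta=\frac1{\sqrt{KN}},\quad \kappa=K\eta,\quad \beta=\frac1{2N},\quad \theta=6\Lambda,\quad \omega=18\kappa^2 .
\]
Note that $\kappa N=1/\eta=\sqrt{KN}$ and $\theta>12$. Let $k$ be the smallest power of two with $k\ge K\ln K$, so that $K\le k\le2K\Lambda$.

Let $\eps_1<\dots<\eps_M$ be the powers of two in the interval $[(\eta k)^{1/4},1/\theta]$, where possibly $M=0$. \emph{Level} $m$ has block length $B_m=k/\eps_m^3$ and trial length $n_m=\eps_mB_m$. Since $\eta k\ge\kappa\ge N^{-1/2}$, we have
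\begin{equation}\label{eq:facts}
M\le\Lambda,\qquad \kappa\le\eps_m^4,\qquad \eta B_m\le\eps_m,\qquad \theta\eps_m\le1,\qquad B_{m+1}=B_m/8 .
\end{equation}
Each $B_m$ is a power of two and is at most $N$. Level $m$ partitions $[N]$ into \emph{blocks} of $B_m$ consecutive rounds, and each block lies within one block of every lower level. The first $n_m$ rounds of a block are its \emph{trial}.

The procedure keeps a distribution $x_t$, initially uniform. For each level it keeps a number $q\in[\omega,1]$, initially $\omega$. Round $t$ has five steps.
\begin{enumerate}
\item For $m=1,\dots,M$ in this order, if a block of level $m$ starts at $t$, toss a fresh coin that switches the level \emph{on} for this block with the level's probability $q$. Let $Z^m_t\in\{0,1\}$ indicate that level $m$ is on.
\item Put $y^0_t=x_t$. For $m=1,\dots,M$, define an exploration rate and a distribution by
\[
(\gamma^m_t,y^m_t)=\begin{cases}
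(0,\ y^{m-1}_t)&\text{if level $m$ is off},\\
(1,\ y^{m-1}_t)&\text{if it is on, during the trial},\\
(\eps_m,\ \xi^m)&\text{if it is on, after the trial}.
\end{cases}
\]
Here the \emph{leader} $\xi^m$ is an action maximizing $\sum_s\hat u^m_{s,a}$ over the rounds $s$ of the block's trial, with $\hat u^m$ as in step 4.
\item Let $\gamma_t=\max_m\gamma^m_t$, or $\gamma_t=0$ if $M=0$. Draw $U_t\in[0,1)$ and $A_t\in[K]$ uniformly. If $U_t<\gamma_t$, recommend $A_t$. Otherwise recommend a draw from $y^M_t$. Thus $I_t$ has law $p_{t,a}=(1-\gamma_t)y^M_{t,a}+\gamma_t/K$.
\item Each level that is on records $\hat u^m_{t,a}=(K/\gamma^m_t)\,\one[U_t<\gamma^m_t,\,A_t=a]\,u_{t,a}$, which is observable because $\gamma^m_t\le\gamma_t$. Set $\hat\ell_{t,a}=\one[I_t=a](1-u_{t,a})/p_{t,a}$ and
\[
x_{t+1,a}=(1-\beta)\frac{x_{t,a}e^{-\eta\hat\ell_{t,a}}}{\sum_c x_{t,c}e^{-\eta\hat\ell_{t,c}}}+\frac\beta K .
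\]
\item For each block $b$ that ends at $t$, say of level $m$, put $X_b=0$ if the level was off. Otherwise put
\[
X_b=\kappa\Big(\frac1{B_m}\sum_{s\in b}\ip{y^m_s-y^{m-1}_s}{\hat u^m_s}-\theta\eps_m\Big).
\]
Replace the level's value $q_b$ by $q_{b+1}=\min\{1,\ \max\{q_b+X_b,\,q_b/2\}+\omega\}$.
\end{enumerate}

The term $\theta\eps_m$ is the fee. Higher levels override the advice of lower ones. They cannot deprive the lower levels of data, because all levels share the draws $U_t$ and $A_t$.

\subsection{Auxiliary Lemmas}
We first reduce incentives to per-round regret.

\begin{lemma}\label{lem:slack}
For every algorithm, every belief and all $a\ne a'$,
\[
S(a,a')\ \ge\ \E\big[\mu_{\tau,I_\tau}-\max_{c\ne a}\mu_{\tau,c}\big]\ \ge\ G-\E[\reg_\tau(\mu)] .
\]
The first inequality also holds conditionally on $\mu$.
\end{lemma}
\begin{proof}
We have $(\mu_{\tau,a}-\mu_{\tau,a'})\one[I_\tau=a]\ge\mu_{\tau,I_\tau}-\max_{c\ne a}\mu_{\tau,c}$ pointwise. If $I_\tau=a$, this holds because $a'\ne a$. Otherwise the left side is zero and the right side is at most zero. For the second inequality, use the identity $\max_{c\ne a}\mu_{\tau,c}=\max_c\mu_{\tau,c}-(\mu_{\tau,a}-\max_{c\ne a}\mu_{\tau,c})^+$.
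\end{proof}

\begin{lemma}\label{lem:margin}
If $\mu$ has drift at most $\rho$, then $\E_\tau\max_{c\ne a}\mu_{\tau,c}\le\max_{c\ne a}\E_\tau\mu_{\tau,c}+\rho\Phi$ for every $a$. Consequently, Assumptions~\ref{ass:gap} and~\ref{ass:drift} imply $G\ge\alpha(\Delta-\rho\Phi)$.
\end{lemma}
\begin{proof}
For all $t$ and $c$ we have $\mu_{t,c}\le\E_{s\sim\D}\mu_{s,c}+\rho\,\E_{s\sim\D}|t-s|$. Maximize over $c\ne a$ and average over $t\sim\D$. For $\mu\in\Omega_a$ this gives $\E_\tau(\mu_{\tau,a}-\max_{c\ne a}\mu_{\tau,c})^+\ge(\Delta-\rho\Phi)^+$.
\end{proof}

The remaining lemmas concern $\Core(N)$. Let $\mathcal H_t$ be the history up to and including step 1 of round $t$. The next three lemmas are proved in Appendix~\ref{app}. The first is the usual analysis of exponential weights.

\begin{lemma}\label{lem:base}
Let $w_t:=2\kappa+\kappa\sum_m\E[Z^m_t]/\eps_m$. Against any adaptive adversary, for all $t_0\le t_1$ and every distribution $z$ determined before round $t_0$,
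\[
\sum_{t=t_0}^{t_1}\E\ip{z-x_t}{u_t}\le\frac{\E\KL(z\|x_{t_0})}\eta+\sum_{t=t_0}^{t_1}w_t .
\]
Moreover, $\KL(z\|x_{t_0})\le\Lambda$ and $\E[\frac12\|x_{t+1}-x_t\|_1\mid\mathcal H_t]\le2\eta$.
\end{lemma}

Let $\Gamma^m_t:=\ip{y^m_t-y^{m-1}_t}{u_t}$ be the gain of level $m$, which is zero when the level is off. For a block $b$ of level $m$, let $Z_b$ be its coin and let $\F_b$ be the history just before that coin is tossed. Define the net gain per round from switching on as
\[
g_b:=\frac1{B_m}\E\Big[\sum_{t\in b}\Gamma^m_t\ \Big|\ \F_b,Z_b=1\Big]-\theta\eps_m .
\]

\begin{lemma}\label{lem:coin}
Let $\psi(q):=\ln q-q$. Against any adaptive adversary,
\begin{align}
\E[q_{b+1}\mid\F_b]&\le q_b+\kappa q_bg_b+23\kappa^2,\label{eq:up}\\
\E[\psi(q_{b+1})\mid\F_b]&\ge\psi(q_b)+\kappa(1-q_b)g_b-23\kappa^2.\label{eq:down}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:leader}
On any instance, for every block $b$ of level $m$ and every $t\in b$ after the trial, we have $\E[d_t(\xi^m)\mid\F_b,Z_b=1]\le2\eps_m+2V_b$.
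\end{lemma}

Inequality \eqref{eq:up} limits what a level can lose, and \eqref{eq:down} limits what it can miss by staying off. We record two facts for repeated use. First, $B_mq_bg_b=\E[\sum_{t\in b}(\Gamma^m_t-\theta\eps_mZ^m_t)\mid\F_b]$. Summing \eqref{eq:up} over an interval $J$ made of whole blocks of level $m$ therefore gives
\begin{equation}\label{eq:fee}
\sum_{t\in J}\E\big[\theta\eps_mZ^m_t-\Gamma^m_t\big]\le\frac{B_m}\kappa\,\E[q_{\rm start}-q_{\rm end}]+23\kappa|J| ,
\end{equation}
where $q_{\rm start}$ and $q_{\rm end}$ are the level's values before and after $J$. Second, since $n_m=\eps_mB_m$,
\begin{equation}\label{eq:explore}
\sum_{t\in b}\gamma^m_t\le2\eps_mB_mZ_b .
\end{equation}

\begin{lemma}[Adversarial Regret]\label{lem:adv}
Against any adaptive adversary, the regret of $\Core(N)$ over any fixed initial segment of $[N]$ is at most $26\Lambda\sqrt{KN}$.
\end{lemma}
\begin{proof}
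Setting all later rewards to zero, we may assume that the segment is $[N]$. We have $\ip{p_t}{u_t}\ge\ip{x_t}{u_t}+\sum_m(\Gamma^m_t-\gamma^m_t)$. By Lemma~\ref{lem:base}, the regret is at most
\[
\frac\Lambda\eta+2\kappa N+\sum_m\sum_t\E\Big[\frac{\kappa}{\eps_m}Z^m_t+\gamma^m_t-\Gamma^m_t\Big].
\]
By \eqref{eq:facts} and \eqref{eq:explore}, the inner sum is at most $\sum_t\E[3\eps_mZ^m_t-\Gamma^m_t]$. This is at most $23\kappa N$ by \eqref{eq:fee}, because $\theta\ge3$ and $q_{\rm start}=\omega\le q_{\rm end}$. Finally, use $M\le\Lambda$.
\end{proof}

On an instance we have $\E\Gamma^m_t=\E[d_t(y^{m-1}_t)-d_t(y^m_t)]$, also conditionally on $\mathcal H_t$, and
\begin{equation}\label{eq:reg}
\reg_t\le\E d_t(y^M_t)+\sum_m\E\gamma^m_t .
\end{equation}
The next lemma handles slow drift. Its supremum is inside the sum, which is what allows random restarts to turn it into a bound for each round.

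\begin{lemma}[Single Rounds]\label{lem:round}
With suprema over all instances of drift at most $\rho$, the procedure $\Core(N)$ satisfies
\[
\sum_{t=1}^N\sup_\mu\reg_t(\mu)=O\Big(\Lambda^2\sqrt{KN}+N\sqrt{\Lambda\rho/\eta}\Big).
\]
\end{lemma}
\begin{proof}
The claim is trivial if $\rho>\eta$, so assume $\rho\le\eta$. Define
\[
F^m(t):=\sup_\mu\E d_t(y^m_t),\qquad Q^m(t):=\sup_\mu\E Z^m_t,\qquad Y_m:=\|F^m\|+23\kappa N,
\]
where $\|\cdot\|$ denotes the sum over $t\in[N]$.

\emph{Step 1: the slow learner.} Fix an instance, a round $t$ and an integer $1\le n\le t$. Let $f_s=\E d_s(x_s)$. Let $\bar f_i$ and $\bar w_i$ be the averages of $f_s$ and $w_s$ over the $i$ rounds ending at $t$. For every $z$ we have $|d_s(z)-d_{s'}(z)|\le2\rho|s-s'|$.

For $2\le i\le n$, apply Lemma~\ref{lem:base} to these $i$ rounds with $z=x_{t-i+1}$. The divergence term vanishes, so $\bar f_i\le f_{t-i+1}+\rho(i-1)+\bar w_i$. Substituting $f_{t-i+1}=i\bar f_i-(i-1)\bar f_{i-1}$ gives
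\[
\bar f_{i-1}\le\bar f_i+\rho+\frac{\bar w_i}{i-1}.
\]
Next apply Lemma~\ref{lem:base} to the last $n$ rounds, with $z$ a best action of round $t-n+1$. This gives $\bar f_n\le\Lambda/(\eta n)+\rho(n-1)+\bar w_n$. Chain these inequalities, starting from $\bar f_1=f_t$. The total coefficient of $w_{t-l}$ is
\[
\frac1n+\sum_{i=\max\{2,l+1\}}^n\frac1{i(i-1)}=\frac1{\max\{1,l\}},
\]
and so
\[
f_t\le\frac\Lambda{\eta n}+2\rho n+\sum_{l=0}^{n-1}\frac{w_{t-l}}{\max\{1,l\}} .
\]
Take $n=\min\{t,\lceil\sqrt{\Lambda/(\eta\rho)}\,\rceil\}$, or $n=t$ if $\rho=0$. Take suprema over instances and sum over $t$, using $1+\ln N\le\Lambda$ and $2+\ln N\le2\Lambda$. The result is
\begin{equation}\label{eq:step1}
\|F^0\|\le\frac{\Lambda^2}\eta+5N\sqrt{\Lambda\rho/\eta}+4\Lambda\kappa N+2\Lambda\kappa\sum_m\frac{\|Q^m\|}{\eps_m}.
\end{equation}

\emph{Step 2: levels are rarely on.} Fix a level $m$. The function $Q^m$ is constant on each block $b$, with value $Q_b=\sup_\mu\E q_b$. Since $\E\Gamma^m_t\le F^{m-1}(t)$, inequality \eqref{eq:up} gives
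\[
Q_{b+1}\le(1-\kappa\theta\eps_m)Q_b+\frac\kappa{B_m}\sum_{t\in b}F^{m-1}(t)+23\kappa^2 .
\]
Here we could take suprema because $1-\kappa\theta\eps_m\ge0$. Sum over all blocks. The first value of $Q_b$ is $\omega$ and no later value is smaller, so
\begin{equation}\label{eq:step2}
\theta\eps_m\|Q^m\|\le Y_{m-1}.
\end{equation}

\emph{Step 3: closing the loop.} Every block of level $m$ has $V_b\le\rho B_m\le\eta B_m\le\eps_m$. Lemma~\ref{lem:leader} therefore gives $F^m(t)\le F^{m-1}(t)+4\eps_mQ^m(t)$. With \eqref{eq:step2}, this yields $Y_m\le(1+4/\theta)Y_{m-1}$. Since $(1+4/\theta)^M\le e^{2/3}<2$, we conclude that
\[
Y_m\le2Y_0\qquad\text{and}\qquad\eps_m\|Q^m\|\le2Y_0/\theta\qquad\text{for all }m.
\]
Because $\kappa\le\eps_m^4$, the last term of \eqref{eq:step1} is at most $(4\Lambda/\theta)Y_0\sum_m\eps_m^2\le Y_0/2$. Hence
\[
Y_0\le56\Lambda^2\sqrt{KN}+10N\sqrt{\Lambda\rho/\eta}.
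\]
Finally, $\E\gamma^m_t$ is at most $Q^m(t)$ during trials and at most $\eps_mQ^m(t)$ after them. By \eqref{eq:reg},
\[
\sum_t\sup_\mu\reg_t(\mu)\le Y_M+\sum_m2\eps_m\|Q^m\|\le2Y_0+\frac{4MY_0}\theta\le3Y_0.\qedhere
\]
\end{proof}

The last lemma handles fast drift. It makes no assumption on the instance outside the interval.

\begin{lemma}[Intervals]\label{lem:interval}
For every instance, every interval $J\subseteq[N]$ and every $\eps\in(0,1]$, the procedure $\Core(N)$ satisfies
\[
\sum_{t\in J}\reg_t=O\Big(\Lambda^2\Big(\eps|J|+\frac{\sqrt{KN}+KV_J}{\eps^3}\Big)\Big).
\]
\end{lemma}
\begin{proof}
Suppose first that $\eps=\eps_j$ for a level $j$, and write $B=B_j$. By discarding at most $2B_1\le2\sqrt{KN}$ rounds, we may assume that $J$ consists of whole blocks of every level.

\emph{Step 1: the coin barely affects lower levels.} Fix a block $b$ of level $j$, with first round $t_0$. For $t\in b$, define $\tilde y_t$ in the same way as $y^{j-1}_t$, but with $x_{t_0}$ in place of $x_t$. The history $\F_b$ determines which of the levels $1,\dots,j-1$ are on during $b$. Their leaders are functions of $\F_b$ and of the pairs $(A_s,u_s)$ for $s\in b$, and these pairs are independent of $(\F_b,Z_b)$. So
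\[
D_b:=\E\Big[\sum_{t\in b}d_t(\tilde y_t)\ \Big|\ \F_b,Z_b\Big]
\]
does not depend on $Z_b$. The difference $y^{j-1}_t-\tilde y_t$ is either $0$ or $x_t-x_{t_0}$, and $|d_t(y)-d_t(y')|\le\frac12\|y-y'\|_1$. By Lemma~\ref{lem:base} and \eqref{eq:facts}, for either value of the coin,
\begin{equation}\label{eq:stable}
\Big|\E\Big[\sum_{t\in b}d_t(y^{j-1}_t)\ \Big|\ \F_b,Z_b\Big]-D_b\Big|\le2\eta B^2\le2\eps B .
\end{equation}

\emph{Step 2: level $j$ tracks the best action.} Let $\mathcal E_b:=3\eps B+2BV_b$. The trial has $\eps B$ rounds, so Lemma~\ref{lem:leader} gives
\[
\E\Big[\sum_{t\in b}d_t(y^j_t)\ \Big|\ \F_b,Z_b=1\Big]\le\mathcal E_b.
\]
With \eqref{eq:stable}, this implies $Bg_b\ge D_b-\mathcal E_b-(\theta+2)\eps B$. If the level is off, then $y^j_t=y^{j-1}_t$, so
\[
\E\Big[\sum_{t\in b}d_t(y^j_t)\ \Big|\ \F_b,Z_b=0\Big]\le D_b+2\eps B\le Bg_b+\mathcal E_b+(\theta+4)\eps B.
\]
Averaging over the coin gives
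\[
\E\Big[\sum_{t\in b}d_t(y^j_t)\ \Big|\ \F_b\Big]\le(1-q_b)Bg_b+\mathcal E_b+(\theta+4)\eps B .
\]
On $[\omega,1]$ the function $\psi$ varies by at most $\ln(1/\omega)\le\Lambda$. Summing over the blocks in $J$ and telescoping \eqref{eq:down}, we get
\[
\sum_{t\in J}\E d_t(y^j_t)\le\frac{\Lambda B}\kappa+23\kappa|J|+(\theta+7)\eps|J|+2BV_J .
\]

\emph{Step 3: the other levels do little harm.} By \eqref{eq:explore}, levels $m\le j$ contribute at most $\sum_{m\le j}2\eps_m|J|\le4\eps|J|$ to the sum of the exploration terms in \eqref{eq:reg}. For $m>j$, inequalities \eqref{eq:explore} and \eqref{eq:fee} give
\[
\sum_{t\in J}\E\big[d_t(y^m_t)-d_t(y^{m-1}_t)+\gamma^m_t\big]\le\sum_{t\in J}\E\big[\theta\eps_mZ^m_t-\Gamma^m_t\big]\le\frac{B_m}\kappa+23\kappa|J| .
\]
Add these bounds, and use $\sum_{m>j}B_m\le B\le2K\Lambda/\eps^3$, $K/\kappa=\sqrt{KN}$ and $M\kappa\le\Lambda\eps$. By \eqref{eq:reg},
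\begin{equation}\label{eq:level}
\sum_{t\in J}\reg_t=O\Big(\Lambda\eps|J|+\Lambda^2\frac{\sqrt{KN}+KV_J}{\eps^3}\Big).
\end{equation}

\emph{Step 4: arbitrary $\eps$.} Let $\eps_0=(\eta k)^{1/4}$, and let $\eps'$ be the smallest power of two with $\eps'\ge\max\{\eps,\eps_0\}$. Then \eqref{eq:level} holds with $\eps'$ in place of $\eps$. Indeed, either $\eps'$ is a level, or $\eps'>1/\theta$ and $\sum_{t\in J}\reg_t\le|J|\le\theta\eps'|J|$. If $\eps\ge\eps_0$, then $\eps\le\eps'\le2\eps$ and we are done. Otherwise,
\[
\eps'|J|\le2\eps_0N\le\frac{2\eta kN}{\eps^3}\le\frac{4\Lambda\sqrt{KN}}{\eps^3},
\]
and the claim again follows, since $\eps'\ge\eps$.
\end{proof}

\subsection{Proofs of Main Theorems}\label{sec:proofs}
\begin{theorem}[Regret $\Rightarrow$ Exact IC-BNE]\label{thm:black}
Fix any algorithm and an agent who satisfies Assumptions~\ref{ass:gap} and~\ref{ass:drift}. Let $a\ne a'$.
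\begin{enumerate}
\item[(a)] If the $\D$-weighted external regret is $r$, then $S(a,a')\ge\alpha\Delta-\rho\Phi-r$.
\item[(b)] If the $\D$-weighted swap regret is $r$ and $\rho\Phi\le\Delta$, then $S(a,a')\ge\alpha(\Delta-\rho\Phi)-r$.
\end{enumerate}
The algorithm implements an IC-BNE if, for each agent, one of these bounds is nonnegative.
\end{theorem}
\begin{proof}
Let $S_\mu$ be the slack conditional on $\mu$. Under either hypothesis, Lemmas~\ref{lem:slack} and~\ref{lem:margin} give
\[
S_\mu\ \ge\ \Big(\max_c\E_\tau\mu_{\tau,c}-r\Big)-\Big(\max_{c\ne a}\E_\tau\mu_{\tau,c}+\rho\Phi\Big)\ \ge\ \Delta\one[\mu\in\Omega_a]-r-\rho\Phi .
\]
Averaging over $\mu$ proves (a). For (b), use this bound on $\Omega_a$. Outside $\Omega_a$ use $S_\mu\ge-r$, which is the swap regret bound for the map that sends $a$ to $a'$ and fixes all other actions.
\end{proof}

\begin{remark}
The nontrivial error bounds in Theorems 4.1 and 4.2 of \citet{RBR} apply only when $2\rho\Phi<\Delta$. They are at least $r/\alpha$ for swap regret and at least $(r+2\rho\Phi)/\alpha$ for external regret. So whenever either theorem gives $\epsilon\le\Delta/2$, Theorem~\ref{thm:black} gives $\epsilon=0$.
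\end{remark}

\begin{theorem}[Slow Drift or Uncertain Arrival $\Rightarrow$ Exact IC-BNE]\label{thm:main}
There is an absolute constant $C$ such that the algorithm of Section~\ref{sec:alg}, whose only input is $K$, has the following properties for every $T$.
\begin{enumerate}
\item[(a)] Its regret against any adaptive adversary is at most $C\sqrt{KT}\ln(KT)$.
\item[(b)] Every agent who satisfies Assumption~\ref{ass:drift}, whatever her temporal belief, has all slacks at least
\[
G-C\,\E_{\tau\sim\D}\Big[\ln^2(K\tau)\sqrt{K/\tau}+\big(\rho\sqrt{K\tau}\,\ln(K\tau)\big)^{1/2}\Big].
\]
\item[(c)] Every agent has all slacks at least
\[
G-C\ln^2(KT)\big(\sqrt{KT}/L+K\bar\rho\big)^{1/4}.
\]
\end{enumerate}
The algorithm implements an IC-BNE if, for each agent, the bound in (b) or in (c) is nonnegative.
\end{theorem}
\begin{proof}
Epoch $j$ has fewer than $N_j$ rounds, and it meets $[T]$ only if $2^j\le T$. These epochs have $\Lambda=O(\ln(KT))$ and $\sum_j\sqrt{KN_j}=O(\sqrt{KT})$. To prove (a), condition on the restart times and sum Lemma~\ref{lem:adv} over the epochs.

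For (b), fix an instance of drift at most $\rho$ and a round $t$ with $2^i\le t<2^{i+1}$. Then $t$ lies in an epoch $j\in\{i-1,i\}$, and $t<N_j\le4t$ in both cases. Let $h_j(n)$ be the supremum of the per-round regret of $\Core(N_j)$ in its round $n$, over instances of drift at most $\rho$. For each $n\in[N_j]$, the probability that $t$ is round $n$ of epoch $j$ is at most $\Pr(T_j=t-n+1)\le4/N_j$. This event depends only on the restart times. Given it, $\Core(N_j)$ runs on a shifted instance whose drift is at most $\rho$. By Lemma~\ref{lem:round},
\[
\reg_t(\mu)\le\sum_{j\in\{i-1,i\},\,j\ge0}\frac4{N_j}\sum_{n=1}^{N_j}h_j(n)=O\Big(\ln^2(Kt)\sqrt{K/t}+\big(\rho\sqrt{Kt}\,\ln(Kt)\big)^{1/2}\Big).
\]
Average over $\mu$ and $\tau$, and apply Lemma~\ref{lem:slack}.

For (c), fix an instance and $\eps\in(0,1]$. Condition on the restart times, split an interval $J\subseteq[T]$ among the epochs, and apply Lemma~\ref{lem:interval} to each piece. This gives
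\begin{equation}\label{eq:all}
\sum_{t\in J}\reg_t(\mu)=O\Big(\ln^2(KT)\Big(\eps|J|+\frac{\sqrt{KT}+KV_J}{\eps^3}\Big)\Big).
\end{equation}
For $h\ge0$, the set $\{t:\D(t)>h\}$ is a disjoint union of maximal intervals, one for each $t$ with $\D(t-1)\le h<\D(t)$. The number of these intervals therefore integrates over $h$ to $1/L$. Their total length integrates to $1$, and their total variation $\sum_JV_J$ integrates to $\sum_t\D(t)v_t$. Apply \eqref{eq:all} to each interval, integrate over $h$, and average over $\mu$. We obtain
\[
\E[\reg_\tau(\mu)]=O\Big(\ln^2(KT)\Big(\eps+\frac{\sqrt{KT}/L+K\bar\rho}{\eps^3}\Big)\Big).
\]
Choose $\eps=(\sqrt{KT}/L+K\bar\rho)^{1/4}$. If this exceeds $1$, use $\reg_\tau\le1$ instead. Lemma~\ref{lem:slack} completes the proof.
\end{proof}

\begin{remark}
The levels are needed only for (c). With all levels deleted, the algorithm is Exp3.S with random restarts, and the proofs of (a) and (b) still apply. By Lemma~\ref{lem:base}, that version also has adversarial regret $\tilde O(\sqrt{KT})$ on every interval, like the algorithm of \citet{LWAL} used by \citet{RBR}. For the full algorithm we claim adversarial regret only on intervals that start at round $1$.
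\end{remark}

\section{Concrete Bounds and Matching Limits}
We now solve the bounds of Theorem~\ref{thm:main} for the agent's parameters.

\begin{corollary}\label{cor}
Let $\lambda=C'\ln^8(KT)$ for a sufficiently large absolute constant $C'$. Suppose that an agent with margin $G>0$ satisfies one of the following:
\[
\text{(i)}\quad\E\sqrt{K/\tau}\le\frac G\lambda\ \text{ and }\ \rho\le\frac{G^2}{\lambda\sqrt{KT}};
\qquad\qquad
\text{(ii)}\quad L\ge\frac{\lambda\sqrt{KT}}{G^4}\ \text{ and }\ \bar\rho\le\frac{G^4}{\lambda K}.
\]
Then, after any recommendation, every deviation costs her at least $G/2$ in expectation.
\end{corollary}
\begin{proof}
Part (b) or part (c) of Theorem~\ref{thm:main} gives $S(a,a')\ge G/2$, and $\Pr(I_\tau=a)\le1$.
\end{proof}

Case (i) needs very little uncertainty. Suppose that the first $n=\lceil4K\lambda^2/G^2\rceil$ agents arrive in uniformly random order, and that every later agent knows her position. Then all of them have $\E\sqrt{K/\tau}\le G/\lambda$. If their margins are at least $G$ and their drift satisfies (i), compliance is an exact equilibrium for the whole population.

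\begin{remark}
For a uniform window, Theorem 5.2 of \citet{RBR} gives $\epsilon\le\Delta/2$ only if $L\gtrsim\sqrt{KT}/(\alpha\Delta)$ and $\rho L\lesssim\alpha\Delta$. Such an agent has $G\ge\alpha\Delta/2$ by Lemma~\ref{lem:margin}, and $\rho\lesssim(\alpha\Delta)^2/\sqrt{KT}$. Since $L\le T$, she also has $\E\sqrt{K/\tau}\le2\sqrt{K/L}\lesssim\alpha\Delta$. Up to logarithmic factors, case (i) alone therefore covers the whole range of that theorem. Their Theorem 5.3 permits shorter windows, but it must be tuned to the window length and does not in general give sublinear regret.
\end{remark}

The next theorem shows that slow drift and uncertain arrival cannot both be dropped, even if we accept an approximate equilibrium. Let $c_0=10^{-6}$.

\begin{theorem}\label{thm:lower}
Let $T\ge20$. Fix any algorithm whose regret is at most $R>0$ on every stationary Bernoulli instance. Suppose that $G$, $\rho$ and the positive integer $L\le T/4$ satisfy
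\[
\frac{3R}T\le G\le\frac1{16K},\qquad\rho\ge\frac{G^2R}{c_0KT},\qquad L\le1+\frac{c_0KT}{GR}.
\]
Then there is an agent with margin $G$ and drift at most $\rho$, whose temporal belief is uniform on $L$ consecutive rounds after $T/2$, and who gains at least $G$ by deviating from some recommendation. She satisfies Assumption~\ref{ass:gap} with $\alpha\Delta=G$.
\end{theorem}
\begin{proof}
Let $g=8G\le1/4$. All rewards below are Bernoulli. In the stationary instance $\mu^0$, action $1$ has mean $\frac12$ and the others have mean $\frac12-g$. Writing $\Pr_0$ for probabilities under $\mu^0$, the regret bound gives $\sum_t\Pr_0(I_t\ne1)\le R/g$.

Let $\mathcal S$ be the set of integers in $(T/2,3T/4]$, so that $|\mathcal S|\ge T/5$. For $s\in\mathcal S$ and $c\ne1$, obtain $\mu^{s,c}$ from $\mu^0$ by giving action $c$ the mean
\[
\max\big\{\tfrac12-g,\ \tfrac12+g-\rho(s-t)^+\big\}
\]
in round $t$. This instance has drift at most $\rho$. Let $\tau$ be uniform on $\{s,\dots,s+L-1\}$. In these rounds action $c$ beats action $1$ by $g$.

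We claim that $\Pr(I_\tau=1)\ge1/2$ under some $\mu^{s,c}$. Draw $(s,c)$ uniformly. Then $\Pr(\tau=t)\le1/|\mathcal S|$ for every $t$, so the average of $\Pr_0(I_\tau\ne1)$ is at most $5R/(gT)\le1/4$.

Before round $s+L-1$, the instances $\mu^0$ and $\mu^{s,c}$ differ only in action $c$, and only in rounds $t$ with $s-2g/\rho<t\le s+L-2$. Each $t$ satisfies this for at most $L-1+2g/\rho$ values of $s$. The divergence between Bernoulli laws with means $p$ and $p'$ is at most $(p-p')^2/(p'(1-p'))$, which here is at most $22g^2$. By the chain rule and data processing, the divergence from the law of $I_\tau$ under $\mu^0$ to its law under $\mu^{s,c}$ is on average at most
\[
\frac{22g^2\,(L-1+2g/\rho)}{|\mathcal S|(K-1)}\cdot\frac Rg\ \le\ 1760\Big(\frac{G(L-1)R}{KT}+\frac{16G^2R}{\rho KT}\Big)\ \le\ 1760\cdot17\,c_0\ \le\ \frac18 .
\]
By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/4$. The claim follows.

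Fix such a pair $(s,c)$, and let $\Delta=2KG$. The agent puts probability $1/2$ on $\mu^{s,c}$. For each action $a$, she puts probability $\alpha=1/(2K)$ on the stationary instance in which $a$ has mean $\Delta$ and the others have mean $0$. She satisfies Assumption~\ref{ass:gap}, and her margin is $\alpha\Delta=G$. Her slack satisfies $S(1,c)\le\alpha\Delta-\frac12\cdot g\cdot\frac12=-G$.
\end{proof}

Take $R=\tilde O(\sqrt{KT})$ and $L=1$. For margins in the stated range, Theorem~\ref{thm:lower} and Corollary~\ref{cor} show that the largest drift that can be tolerated for all late agents who know their position is $\tilde\Theta(G^2/\sqrt{KT})$.

Now fix $K$ and $0<G\le1/(16K)$. Consider agents in the second half of the horizon with $L\asymp T^x$ and $\rho\asymp T^{-y}$, where $0\le x\le1$ and $y>0$. For large $T$, our algorithm is strictly incentive-compatible for all of them if $x>1/2$ or $y>1/2$. If $x<1/2$ and $y<1/2$, no algorithm with regret $\tilde O(\sqrt T)$ achieves even $\epsilon<G$.

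The two side conditions in Corollary~\ref{cor} cannot be deleted either, whatever the regret. The proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop}
Let $K=2$ and $0<G\le1/64$, and fix any algorithm. Each of the following classes contains an agent with margin $G$ who gains at least $G$ by deviating from some recommendation:
\begin{enumerate}
\item[(a)] agents with stationary beliefs who know that they arrive in a given round $t\le c_0/G^2$;
\item[(b)] agents with a given temporal belief $\D$ and drift at most $6G$.
\end{enumerate}
\end{proposition}

\section{Conclusion}
Exact incentive-compatibility is attainable together with near-optimal adversarial regret and no knowledge of the agents' beliefs. An agent with a positive margin complies if she expects the algorithm to be nearly optimal when she arrives. Slow drift gives her that expectation in every round after the first few. Uncertain arrival gives it to her on average, even under much faster drift. One algorithm serves both kinds of agent, and at $\tilde O(\sqrt T)$ regret one of the two conditions is necessary.

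The main remaining gap is the power of the margin in the second case. We need $L\gtrsim\sqrt{KT}/G^4$, while the lower bound is $\sqrt{KT}/G$. Our condition $\bar\rho\lesssim G^4/K$ is also not matched, since Proposition~\ref{prop} excludes only drift of order $G$. We also leave open the dependence on $K$ of the initial segment in the first case.

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We always have $x_{t,a}\ge\beta/K$, so $\KL(z\|x_t)\le\ln(K/\beta)=\Lambda$. Using $e^{-v}\le1-v+v^2/2$ for $v\ge0$ and $-\ln(1-\beta)\le2\beta$, the update rule gives
\[
\KL(z\|x_{t+1})-\KL(z\|x_t)\le2\beta+\eta\ip{z-x_t}{\hat\ell_t}+\frac{\eta^2}2\sum_ax_{t,a}\hat\ell_{t,a}^2 .
\]
Given $\mathcal H_t$ and $u_t$, the estimate $\hat\ell_{t,a}$ has mean $1-u_{t,a}$ and second moment at most $1/p_{t,a}$. If no level is on, then $p_t=x_t$. If level $m$ is on, then $p_{t,a}\ge\eps_m/K$ for all $a$. Hence
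\[
\sum_a\frac{x_{t,a}}{p_{t,a}}\le K\Big(1+\sum_m\frac{Z^m_t}{\eps_m}\Big).
\]
Take expectations, divide by $\eta$, and sum over $t$. Since $2\beta/\eta=K\eta=\kappa$, this proves the first claim.

The denominator in the update is at most $1$, so $x_{t+1,a}\ge x_{t,a}(1-\beta-\eta\hat\ell_{t,a})$. Therefore
\[
\tfrac12\|x_{t+1}-x_t\|_1=\sum_a(x_{t,a}-x_{t+1,a})^+\le\beta+\eta\ip{x_t}{\hat\ell_t}.
\]
The conditional mean of the right side is at most $\beta+\eta\le2\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Condition on $\F_b$, and write $q,g,X,\eps,B$ for $q_b,g_b,X_b,\eps_m,B_m$. We have $|g|\le2$ and $\kappa\le12^{-4}$.

Suppose that the level is on, and let $\hat\Gamma_t=\ip{y^m_t-y^{m-1}_t}{\hat u^m_t}$, which vanishes during the trial. Given $\mathcal H_t$ and $u_t$, it has mean $\Gamma^m_t\in[-1,1]$ and second moment at most $(K/\eps)\|y^m_t-y^{m-1}_t\|_2^2\le2K/\eps$. The terms $\hat\Gamma_t-\Gamma^m_t$ are martingale differences, so their average over the block has $L^2$ norm at most $\sqrt{2K/(\eps B)}\le1$. Thus $B^{-1}\sum_t\hat\Gamma_t-\theta\eps$ has mean $g$ and $L^2$ norm at most $3$. Averaging over the coin,
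\[
\E X=\kappa qg,\qquad\E X^2\le9\kappa^2q .
\]

Let $q'=\max\{q+X,q/2\}+\omega$, so that $q_{b+1}=\min\{1,q'\}$. Since $(-X-q/2)^+\le X^2/(2q)$,
\[
\E q'\le q+\E X+\frac{\E X^2}{2q}+\omega\le q+\kappa qg+23\kappa^2 .
\]
This proves \eqref{eq:up}.

For \eqref{eq:down}, put $z=X/q$, $\tilde z=\max\{z,-1/2\}$ and $h=\omega/q$. Then $\E z=\kappa g$ and $\E z^2\le h/2$. Also $\tilde z\ge z$ and $\tilde z^2\le z^2$. Using $\ln(1+h)\ge h/(1+h)$, and $\ln(1+v)\ge v-v^2$ for $v\ge-1/2$, we get
\[
\ln\frac{q'}q=\ln(1+h)+\ln\Big(1+\frac{\tilde z}{1+h}\Big)\ge\frac{h+z-z^2}{1+h}.
\]
Hence $\E\ln(q'/q)\ge(h/2+\kappa g)/(1+h)\ge\kappa g$, where the last step uses $\kappa g\le1/2$. Subtracting the bound on $\E[q'-q]$ gives $\E\psi(q')\ge\psi(q)+\kappa(1-q)g-23\kappa^2$. Finally, $\psi(q_{b+1})\ge\psi(q')$ because $\psi$ is maximized at $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leader}]
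Condition on $\F_b$ and $Z_b=1$, and write $\eps,n,\xi$ for $\eps_m,n_m,\xi^m$. During the trial, $\hat u^m_{s,a}=K\one[A_s=a]u_{s,a}$. These variables are independent across rounds. Each lies in $[0,K]$, has mean $\mu_{s,a}$, and has second moment at most $K$.

Let $\hat\mu$ and $\bar\mu$ be the averages of $\hat u^m_s$ and $\mu_s$ over the trial, and let $\nu=\eps/K$. Since $e^v\le1+v+v^2$ for $v\le1$, we have $\E e^{\nu n(\hat\mu_a-\bar\mu_a)}\le e^{\nu^2nK}$ for each $a$. By Jensen's inequality,
\[
\E\max_a(\hat\mu_a-\bar\mu_a)\le\frac{\ln K}{\nu n}+\nu K\le2\eps ,
\]
because $n=k/\eps^2\ge K\ln K/\eps^2$. Let $a^*$ maximize $\bar\mu$. The leader maximizes $\hat\mu$, so
\[
\bar\mu_{a^*}-\bar\mu_\xi\le(\bar\mu_{a^*}-\hat\mu_{a^*})+\max_a(\hat\mu_a-\bar\mu_a).
\]
The first term on the right has mean zero. Finally, $\|\mu_t-\bar\mu\|_\infty\le V_b$ for $t\in b$, so $d_t(\xi)\le\bar\mu_{a^*}-\bar\mu_\xi+2V_b$.
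\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
All rewards are Bernoulli. For (a), let $g=16G\le1/4$, and consider the stationary instances $(\frac12+g,\frac12)$ and $(\frac12,\frac12+g)$. The divergence between the laws of $I_t$ under them is at most $6g^2t\le1/2$, so the total variation distance is at most $1/2$. In one of the two instances, the worse action $a$ is therefore recommended in round $t$ with probability at least $1/4$. Call the other action $a'$. The agent puts probability $1/2$ on that instance, and $1/4$ on each of the stationary instances $(4G,0)$ and $(0,4G)$. Her margin is $G$, and $S(a,a')\le G-g/8=-G$.

For (b), choose an action $a$ that is recommended at time $\tau\sim\D$ with positive probability on some binary reward sequence. Let the other action $a'$ have mean $\frac12$ in every round. Independently across rounds, let $a$ have mean $\frac12+3G$ with probability $1/3$, and mean $\frac12-3G$ otherwise. Given the means, let the two actions' rewards be independent. This belief has margin $G$ and drift at most $6G$. It gives every binary reward sequence positive probability, so $\Pr(I_\tau=a)>0$. Under this belief, $\mu_t$ is independent of $I_t$ for every $t$. The gain from playing $a'$ when told $a$ is therefore $\E[\mu_{\tau,a'}-\mu_{\tau,a}]=G$.
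\end{proof}

\end{document}
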